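\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Core}{\mathfrak{C}}
\newcommand{\Dom}{\mathfrak{D}}
\newcommand{\Hloc}{H^1_{\mathrm{loc}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\begin{document}

\title{\textbf{\Large
The large-time decay of the heat equation\\
is determined by Hardy inequalities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the heat semigroup of a non-negative self-adjoint elliptic operator
of second order on an arbitrary domain or manifold.
Krej\v{c}i\v{r}\'{\i}k and Zuazua asked how its decay is related to Hardy
inequalities. We show that, for real scalar operators, the Hardy inequalities
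determine the decay. First, we obtain an exact variational formula for the
polynomial decay rate in every weighted space. Second, we obtain two-sided
bounds at every time, with absolute constants, in terms of a tunnelling
exponent optimised over Hardy weights. Nothing is assumed about the geometry
or the coefficients at infinity. The upper bounds come from an Agmon estimate
for spectral subspaces and hold also for magnetic operators and systems.
For the lower bounds we construct Hardy weights from the heat flow by solving
sublinear elliptic equations. As a consequence, the square of the excess of
the decay rate over~$1/2$ is a concave function of the potential.
\end{abstract}

\section{Introduction}

Our subject is the heat equation
\begin{equation}\label{heat}
  u_t+Hu=0\,,\qquad u(\cdot,0)=f\in L^2(M)\,,
\end{equation}
where $H=-\Delta+V$ is a non-negative self-adjoint operator on a connected
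manifold~$M$, for instance a Euclidean domain, subject to Dirichlet, Neumann
or mixed boundary conditions. Measurable coefficients, magnetic fields and
systems are allowed (see Section~\ref{Sec.pre}). We call~$H$ \emph{scalar}
if it acts on functions and there is no magnetic field.

A measurable function $\rho\geq0$ is a \emph{Hardy weight} if the Hardy
inequality $H\geq\rho$ holds in the sense of forms. The operator is
\emph{subcritical} if it has a non-trivial Hardy weight, and \emph{critical}
otherwise. If the spectrum of~$H$ starts at zero, then $\|e^{-tH}\|=1$, and
uniform decay is visible only on smaller classes of initial data. Given a
measurable weight $K:M\to[1,\infty)$, we follow~\cite{KZ1,KZ2} and introduce
the \emph{decay rate}
\begin{equation}\label{rate}
  \gamma(H,K):=\sup\Big\{\gamma\ \Big|\
  \sup_{t\geq0}\,(1+t)^{\gamma}\,
  \big\|e^{-tH}\big\|_{L^2(M,K)\to L^2(M)}<\infty\Big\}\,.
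\end{equation}

Krej\v{c}i\v{r}\'{\i}k and Zuazua~\cite{KZ1,KZ2} showed that twisting a
waveguide, which makes the shifted Laplacian subcritical, raises the rate for
a Gaussian weight from~$1/4$ to at least~$3/4$. They conjectured that Hardy
inequalities improve the decay in general (see also~\cite{FKP}). Their proofs
use self-similar variables, and in \cite[Sec.~5]{KZ2} they ask for a direct
argument based on the Hardy inequality. Behind both questions lies a more
basic one: which Hardy inequalities correspond to which decay?

Our answer involves, for $\alpha>0$, the inequality
\begin{equation}\label{Ha}\tag{$\mathrm{H}_\alpha$}
  H\ \geq\ \alpha^2\,|\nabla\log r|^2
  +c\left(\frac{1}{r^2}+\frac{r^{2\alpha}}{K}\right).
\end{equation}
We say that~\eqref{Ha} holds if it is true for some constant $c>0$ and some
function $r\geq1$ with $\log r\in\Hloc(M)$.

\begin{Theorem}\label{Thm.rate}
Let $K$ be any weight and $\alpha>0$.
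\begin{itemize}
\item[\rm(i)]
If~\eqref{Ha} holds, then
$\|e^{-tH}\|_{L^2(M,K)\to L^2(M)}\leq C\,(1+t)^{-(1+\alpha)/2}$.
\item[\rm(ii)]
If $H$ is scalar and $\gamma(H,K)>(1+\alpha)/2$, then~\eqref{Ha} holds.
\end{itemize}
Hence, for every scalar operator and every weight,
\begin{equation}\label{formula}
  \big(2\gamma(H,K)-1\big)_+
  =\sup\{\alpha>0\ |\ \text{\eqref{Ha} holds}\}\,,
  \qquad\sup\varnothing:=0\,.
\end{equation}
\end{Theorem}

For the Laplacian in~$\Real^d$, $d\geq3$, with a Gaussian weight, one can take
$r=1+|x|$ and any $\alpha<(d-2)/2$, which gives the familiar rate~$d/4$.
In general $r$ need not resemble a distance.

Rates below~$1/2$ are elementary. For $0<\gamma<1/2$, the Laplace transform
shows that the bound in~\eqref{rate} is equivalent to
$H+\eta\geq c\,\eta^{1-2\gamma}/K$ for all $\eta\in(0,1]$. Similarly,
$\gamma(H,K)>1/2$ implies $H\geq c/K$, so a critical operator has rate at
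most~$1/2$, the value attained by the Laplacian in~$\Real^2$. Above~$1/2$ the
weighted resolvent stays bounded and its size no longer detects the rate.
Theorem~\ref{Thm.rate} covers this whole range. In particular, a scalar
operator has a better rate than all critical operators if, and only if,
\eqref{Ha}~holds for some $\alpha>0$.

The second main result is not restricted to power laws. Put
$$
  p_f(t):=(f,e^{-tH}f)=\|u(t/2)\|^2\,,\qquad
  P_f(t):=\int_t^\infty p_f(s)\,ds\,.
$$
For $\lambda>0$, call a pair $(\phi,W)$ of non-negative functions
\emph{$\lambda$-admissible} if $\phi\in\Hloc(M)\cap L^\infty(M)$,
$W$~is measurable, and the Hardy inequality
\begin{equation}\label{adm}
  H\ \geq\ |\nabla\phi|^2+\lambda\,\one_{\{\phi>0\}}+W
\end{equation}
holds. With the convention $0/0:=0$, define
\begin{equation}\label{AT}
  A_f(\lambda):=\inf_{(\phi,W)}\int_M e^{-2\phi}\,\frac{|f|^2}{W}\,,
  \qquad
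  T_f(t):=\sup_{\lambda>0}\,e^{-\lambda t}A_f(\lambda)\,,
\end{equation}
where the infimum is over $\lambda$-admissible pairs. Apart from~$f$, the
metric and the measure, $T_f$~depends only on the set of Hardy weights of~$H$.

\begin{Theorem}\label{Thm.two}
Let $H$ be scalar and $0\leq f\in L^2(M)$. For all $t>0$ and $\eps\in(0,1]$,
\begin{equation}\label{two}
  \frac{\eps}{30}\,P_f\big((1+\eps)t\big)
  \ \leq\ T_f(t)\ \leq\
  \frac{30}{\eps}\,P_f\big((1-\eps)t\big)\,.
\end{equation}
The first inequality holds for every~$H$ and every $f\in L^2(M)$.
\end{Theorem}

A version for $p_f$ itself, which is informative for critical operators too,
is given in Corollary~\ref{Cor.p}.

To interpret~\eqref{AT}, regard a Hardy weight~$\rho$ as a potential barrier.
The best~$\phi$ is essentially the Agmon distance, at energy~$\lambda$, to the
region $\{\rho\leq\lambda\}$. Suppose for example that $H\geq w(|x|)^2$
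in~$\Real^d$ with $w$ decreasing to zero, that $f$ is supported in
$\{|x|\leq b\}$, and that $\lambda\leq w(b)^2/2$. Taking
$\phi(x)=\int_{\max(|x|,b)}^\infty(w^2-\lambda)_+^{1/2}$, one finds
$$
  A_f(\lambda)\leq\frac{2\,\|f\|^2}{w(b)^2}\,
  \exp\left(-2\int_b^\infty\sqrt{(w(s)^2-\lambda)_+}\;ds\right),
$$
in which one recognises Gamow's tunnelling factor. Theorem~\ref{Thm.two} says
that such semiclassical expressions always bound the decay. It also says that,
once optimised over Hardy weights, they are sharp for every scalar operator,
although no small parameter is present.

Most earlier work on this question treats particular models. The method
of~\cite{KZ1,KZ2} was extended to magnetic fields~\cite{K1,CK}, strips on
surfaces~\cite{KoK}, wedges~\cite{K2} and sheared strips~\cite{Tichy}.
Two-sided heat kernel bounds in twisted tubes were obtained in~\cite{GKP} by
means of Harnack inequalities. An arbitrary Hardy inequality is known to give
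the rate~$1/2$ \cite[Sec.~7.1]{KoK}. Weak Poincar\'e and weak Hardy
inequalities \cite{RW,Schmidt} describe the decay relative to a norm in which
the semigroup is a contraction, and they contain that norm as a remainder.

The passage from Hardy inequalities to weighted estimates goes back to
Agmon~\cite{Agmon}; see~\cite{DFP,KPP} for the resulting Rellich inequalities.
Two works are especially close to our upper bounds. Davies~\cite{Davies}
deduced sharp $L^2$ boundary decay, also for heat kernels and spectral
densities, from the constant in an inverse-square Hardy inequality.
Wang~\cite{Wang} deduced sub-exponential time decay from a weighted coercivity
condition. The main novelty here is the converse direction, which turns such
estimates into a characterisation. It uses the construction of a Hardy weight
from two supersolutions, due to Devyver, Fraas and Pinchover~\cite{DFP}.
Time averages of the semigroup were used as supersolutions by Bogdan, Dyda and
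Kim~\cite{BDK}. Our task is to find supersolutions which lose nothing.

Section~\ref{Sec.pre} fixes the setting. In Section~\ref{Sec.upper} we derive
decay from Hardy inequalities. Section~\ref{Sec.converse}, the core of the
paper, proves the converse statements. Section~\ref{Sec.app} contains a
concavity law for the decay rate and the direct proof asked for
in~\cite{KZ2}. Section~\ref{Sec.end} discusses the limits of the results.

\section{Preliminaries}\label{Sec.pre}

Let $M$ be a connected smooth manifold, with or without boundary, endowed with
a Riemannian metric and a measure. In local charts, the metric, the density of
the measure and their inverses are only required to be measurable and locally
bounded. Completeness is not assumed. We fix a Hermitian vector bundle of
finite rank over~$M$, a metric connection~$\nabla$ with locally bounded
coefficients, and a locally bounded Hermitian potential~$V$. The scalar case
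is that of the trivial line bundle with the trivial connection. We write
$\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(M)$,
and $\|f\|_K:=\|K^{1/2}f\|$.

Let $\Core$ be the space of bounded, compactly supported sections of
class~$H^1$. Our only global hypothesis is that
$$
  h[\psi]:=\int_M\big(|\nabla\psi|^2+\langle\psi,V\psi\rangle\big)\geq0\,,
  \qquad\psi\in\Core\,.
$$
Nothing is imposed on~$\partial M$, which is therefore a Neumann boundary.
Dirichlet conditions are obtained by leaving the corresponding part of the
boundary out of~$M$.

For real $\chi,\vartheta\in\Hloc\cap L^\infty$ and $\psi\in\Core$, the product
rule gives the usual localisation formulae
\begin{gather}
  h[\chi\psi]=\Re\,h(\psi,\chi^2\psi)+\int_M|\nabla\chi|^2|\psi|^2\,,
  \label{IMS1}\\
  h[\psi\cos\vartheta]+h[\psi\sin\vartheta]
  =h[\psi]+\int_M|\nabla\vartheta|^2|\psi|^2\,.
  \label{IMS2}
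\end{gather}
By~\eqref{IMS2} with $\vartheta\in C_0^\infty(M)$, the form norm controls the
$H^1$ norm on every compact set. Hence $h$ is closable, the domain~$\Dom$ of
its closure lies in~$\Hloc$, and $h(\psi,\psi')$ is given by the integral
whenever $\psi\in\Dom$ and $\psi'\in\Core$. We let $H$ be the associated
self-adjoint operator. Hardy inequalities extend from~$\Core$ to~$\Dom$ by
Fatou's lemma.

\begin{Lemma}\label{Lem.mult}
Let $\chi\in\Hloc\cap L^\infty$ be real, and let $|\nabla\chi|^2$ be bounded
by a multiple of a Hardy weight. Then multiplication by~$\chi$ is bounded
on~$\Dom$, and~\eqref{IMS1} holds for all $\psi\in\Dom$.
\end{Lemma}
\begin{proof}
We may assume that $|\chi|\leq1/2$. Then~\eqref{IMS2} with
$\vartheta=\arcsin\chi$ gives $h[\chi\psi]\leq C\,h[\psi]$ on~$\Core$.
So every term of~\eqref{IMS1} is continuous in the form norm.
\end{proof}

If $H$ is scalar, then $h[|\psi|]\leq h[\psi]$, so $e^{-tH}$ preserves
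positivity. It extends by monotone convergence to measurable
$F:M\to[0,\infty]$, and so does the Green operator
$$
  GF:=\int_0^\infty e^{-tH}F\,dt\,.
$$
For such functions $(F,F')$ denotes the possibly infinite integral of~$FF'$.
We have $(F,GF')=(GF,F')$, and $(f,Gf)=P_f(0)$ for $f\geq0$.

\section{From Hardy inequalities to decay}\label{Sec.upper}

In this section $H$ need not be scalar. Let $E$ be its spectral resolution and
$\mu_f:=(f,E(\cdot)f)$. With the convention $1/0=\infty$,
\begin{equation}\label{Pspec}
  P_f(t)=\int_{[0,\infty)}e^{-st}\,\frac{\mu_f(ds)}{s}\,.
\end{equation}
All our upper bounds rest on the following Agmon estimate for spectral
subspaces.

\begin{Proposition}\label{Prop.upper}
For every $f\in L^2(M)$, $a\geq0$ and $\delta>0$,
$$
  \int_{[a,a+\delta]}\frac{\mu_f(ds)}{s}\leq2\,A_f(a+2\delta)\,.
$$
\end{Proposition}
\begin{proof}
Put $I:=[a,a+\delta]$ and $\lambda:=a+2\delta$, and let $(\phi,W)$ be
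$\lambda$-admissible. For $\psi\in\Dom$, Lemma~\ref{Lem.mult} with
$\chi=e^\phi$ and inequality~\eqref{adm} applied to~$e^\phi\psi$ give
\begin{equation}\label{Agmon}
  \Re\,h(\psi,e^{2\phi}\psi)
  \geq\lambda\int_M(e^{2\phi}-1)\,|\psi|^2+\int_MWe^{2\phi}\,|\psi|^2\,.
\end{equation}
For $\eta>0$ and $\tau\geq0$, set
$$
  \psi_\tau:=e^{\tau(H-\lambda)}(H+\eta)^{-1}E(I)f\,,\qquad
  m:=\int_I\frac{\mu_f(ds)}{s+\eta}<\infty\,.
$$
Since $\delta\leq\lambda-s\leq2\delta$ on~$I$,
\begin{equation}\label{spec.bounds}
  (f,\psi_\tau)\geq e^{-2\delta\tau}m\,,\qquad
  h[\psi_\tau]\leq e^{-2\delta\tau}m\,.
\end{equation}
The function $N(\tau):=\frac12\int_M(e^{2\phi}-1)|\psi_\tau|^2$ is
non-negative and tends to zero as $\tau\to\infty$. By~\eqref{Agmon},
$$
  N'(\tau)=\Re\big((H-\lambda)\psi_\tau,(e^{2\phi}-1)\psi_\tau\big)
  \geq\int_MWe^{2\phi}|\psi_\tau|^2-h[\psi_\tau]\,.
$$
Integration over $\tau\in(0,\infty)$ yields
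$$
  \int_0^\infty\!\!\int_MWe^{2\phi}|\psi_\tau|^2\,d\tau
  \leq\int_0^\infty h[\psi_\tau]\,d\tau\leq\frac{m}{2\delta}\,.
$$
Hence, by~\eqref{spec.bounds} and the Schwarz inequality,
$$
  \frac{m^2}{4\delta}\leq\int_0^\infty|(f,\psi_\tau)|^2\,d\tau
  \leq\frac{m}{2\delta}\int_Me^{-2\phi}\,\frac{|f|^2}{W}\,.
$$
Thus $m\leq2A_f(\lambda)$, and we let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of the first inequality of Theorem~\ref{Thm.two}]
Cover $[0,\infty)$ by the intervals $[j/t,(j+1)/t]$, $j\geq0$. By definition,
$A_f((j+2)/t)\leq e^{j+2}\,T_f(t)$. So~\eqref{Pspec} and
Proposition~\ref{Prop.upper} give
\[
  P_f\big((1+\eps)t\big)
  \leq\sum_{j\geq0}e^{-(1+\eps)j}\,2e^{j+2}\,T_f(t)
  =\frac{2e^2}{1-e^{-\eps}}\,T_f(t)\leq\frac{30}{\eps}\,T_f(t)\,.
  \qedhere
\]
\end{proof}

Since $p_f$ is non-increasing, the case $\eps=1$ implies
\begin{equation}\label{norm.T}
  \|e^{-2tH}f\|^2=p_f(4t)\leq\frac{P_f(2t)}{2t}\leq\frac{15\,T_f(t)}{t}\,.
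\end{equation}

\begin{proof}[Proof of Theorem~\ref{Thm.rate}(i)]
Given $\lambda>0$, let $R:=\sqrt{c/\lambda}$. By~\eqref{Ha}, the pair
$$
  \phi:=\alpha\log_+(R/r)\,,\qquad W:=c\,r^{2\alpha}/K
$$
is $\lambda$-admissible. As $e^{-2\phi}\leq(r/R)^{2\alpha}$, we get
$A_f(\lambda)\leq c^{-1-\alpha}\lambda^\alpha\|f\|_K^2$. Therefore
$T_f(t)\leq C\,t^{-\alpha}\|f\|_K^2$. We use~\eqref{norm.T} for large times
and $\|e^{-tH}f\|\leq\|f\|_K$ for small ones.
\end{proof}

\section{From decay to Hardy inequalities}\label{Sec.converse}

Unless stated otherwise, $H$ is scalar in this section.

\subsection{Pairs of supersolutions}

We need the supersolution construction of~\cite{DFP} for rough data, so we
include a proof.

\begin{Lemma}\label{Lem.super}
For $i=1,2$, let $F_i\geq0$ be measurable and $v_i:=GF_i$. Suppose that
$0<(f_i,v_i)<\infty$ for some measurable $f_i\geq0$. Then $0<v_i<\infty$
almost everywhere, $\log v_i\in\Hloc(M)$, and
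\begin{equation}\label{super}
  H\ \geq\ \frac14\left|\nabla\log\frac{v_1}{v_2}\right|^2
  +\frac12\left(\frac{F_1}{v_1}+\frac{F_2}{v_2}\right).
\end{equation}
\end{Lemma}
\begin{proof}
Fix~$i$ and drop it from the notation. Choose $0\leq F^{(n)}\in L^2(M)$
increasing to~$F$. Then $v^{(n)}:=(H+1/n)^{-1}F^{(n)}$ increases to~$v$.
Put $w_n:=v^{(n)}+1/n$. For real $\psi\in\Core$, we test the equation
for~$v^{(n)}$ with $\psi^2/w_n\in\Core$ and obtain
\begin{equation}\label{Picone}
  \int_M\Big(|\nabla\psi|^2
  +\big(V+\tfrac1n\big)\frac{v^{(n)}}{w_n}\,\psi^2\Big)
  =\int_M\Big(|\nabla\psi-\psi\nabla\log w_n|^2
  +\frac{F^{(n)}}{w_n}\,\psi^2\Big).
\end{equation}
The left side is bounded in~$n$, so $\nabla\log w_n$ is bounded
in~$L^2_{\mathrm{loc}}$. Moreover, $\log w_n\to\log v$ almost everywhere, and
the hypothesis makes the limit finite on a set of positive measure.

Take a relatively compact coordinate ball (or half-ball) which meets that set
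in positive measure. By Egorov's theorem and the Poincar\'e inequality,
$\log w_n$ is bounded in~$H^1$ of the ball. In particular $\log v$ is finite
almost everywhere there. By connectedness, the same holds on every such ball.
Thus $\log w_n\to\log v$ weakly in~$\Hloc$ and $v^{(n)}/w_n\to1$ almost
everywhere. Dominated convergence on the left of~\eqref{Picone} and lower
semicontinuity on the right give
$$
  h[\psi]\geq\int_M\Big(|\nabla\psi-\psi\nabla\log v|^2
  +\frac Fv\,\psi^2\Big).
$$
Average over $i=1,2$ and use $\frac12(|a|^2+|b|^2)\geq\frac14|a-b|^2$.
For complex~$\psi$, add the inequalities for the real and imaginary parts.
\end{proof}

\subsection{A Hardy inequality for each time and energy}

The next proposition is the key step. We look for two supersolutions whose
ratio is large where~$f$ lives, and which are \emph{both} supersolutions at
energy~$\lambda$ wherever their ratio exceeds two.

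\begin{Proposition}\label{Prop.lower}
For every $0\leq f\in L^2(M)$ and all $\lambda,t>0$,
$$
  A_f(\lambda)\leq8\,e^{\lambda t+1}\big(t\,p_f(t)+P_f(t)\big)\,.
$$
\end{Proposition}
\begin{proof}
We may assume that $f\neq0$ and $P_f(0)<\infty$.

\smallskip\noindent
\emph{1. An approximate supersolution.}
Put $\delta:=1/t$ and
$$
  y:=e^{-(t/2)(H-\lambda-\delta)}f\,,\qquad
  z:=\int_0^{t/2}e^{-s(H-\lambda-\delta)}f\,ds\,.
$$
These functions are non-negative and non-zero. The second lies in the domain
of~$H$, with $(H-\lambda-\delta)z=f-y$. The first satisfies
\begin{equation}\label{y}
  \|y\|^2=e^{\lambda t+1}\,p_f(t)\,,\qquad
  (y,Gy)=e^{\lambda t+1}\,P_f(t)\,.
\end{equation}
The sum $\Sigma:=f+y+z$ is a bounded function of~$H$ applied to~$f$.
Hence $(\Sigma,G\Sigma)<\infty$ by the spectral theorem. Define
$$
  \sigma:=\frac{y^2}{y+\delta z}\,,\qquad
  \sigma':=\frac{\delta^2z^2}{y+\delta z}\,.
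$$
Then $\sigma-\sigma'=y-\delta z$ and
\begin{equation}\label{sigma}
  0\leq\sigma\leq y\,,\qquad\sigma z\leq t\,y^2\,,\qquad
  0\leq\sigma'\leq\delta z\,.
\end{equation}
The equation for~$z$ becomes $Hz+\sigma=\lambda z+f+\sigma'$. Apply
$\int_0^Se^{-sH}ds$ to it and let $S\to\infty$. We have $e^{-SH}z\to0$
because $\mu_f(\{0\})=0$, and so
\begin{equation}\label{z}
  z+G\sigma=G(\lambda z+f+\sigma')\,.
\end{equation}

\smallskip\noindent
\emph{2. A sublinear equation.}
The map $v\mapsto G(\lambda\min(v,z)+\sigma)$ preserves order and commutes
with increasing limits. Iterating it from zero, we obtain a fixed point~$v$.
With $w:=\min(v,z)$, identity~\eqref{z} gives
$$
\begin{aligned}
  v&=GF_1\,,&\qquad F_1&:=\lambda w+\sigma\,,\\
  v+z&=GF_2\,,& F_2&:=\lambda w+\lambda z+f+\sigma'\,,
\end{aligned}
$$
and also
\begin{equation}\label{v.bound}
  v\leq G(\lambda z)+G\sigma\leq z+2\,G\sigma\,.
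\end{equation}
Both $F_i$ are non-zero and bounded by a multiple of~$\Sigma$. Therefore all
$(F_i,GF_j)$ are finite, and $(F_i,GF_i)>0$.

The symmetry relation $(F_2,v)=(F_1,v+z)$ reads
$$
  (f,v)=(\sigma,v+z)-\lambda\,(z,v-w)-(\sigma',v)\,.
$$
We discard the last two terms, which are non-positive. By \eqref{v.bound},
\eqref{sigma} and~\eqref{y},
\begin{equation}\label{fv}
  (f,v)\leq2\,(\sigma,z)+2\,(\sigma,G\sigma)
  \leq2\,e^{\lambda t+1}\big(t\,p_f(t)+P_f(t)\big)\,.
\end{equation}

\smallskip\noindent
\emph{3. The Hardy inequality.}
Set
$$
  \phi:=\frac12\log_+\frac{v+z}{2v}\,,\qquad W:=\frac{f}{2(v+z)}\,.
$$
Everywhere we have $F_2\geq f$. Where $\phi>0$ we have $w=v$, so that
$F_1\geq\lambda v$ and $F_2\geq\lambda(v+z)+f$. Hence Lemma~\ref{Lem.super}
gives~\eqref{adm}, and $(\min(\phi,n),W)$ is $\lambda$-admissible for every
$n\geq1$. Since $\int f^2/W=2(f,v+z)<\infty$, we may let $n\to\infty$ by
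dominated convergence. As $e^{-2\phi}\leq2v/(v+z)$, this yields
$$
  A_f(\lambda)\leq\int_Me^{-2\phi}\,\frac{f^2}{W}\leq4\,(f,v)\,.
$$
Together with~\eqref{fv}, this proves the claim.
\end{proof}

\subsection{The two-sided bounds}

By Proposition~\ref{Prop.lower},
\begin{equation}\label{T.upper}
  T_f(t)\leq8e\,\big(t\,p_f(t)+P_f(t)\big)\,.
\end{equation}
Since $\eps t\,p_f(t)+P_f(t)\leq P_f((1-\eps)t)$, the second inequality
in~\eqref{two} follows. The proof of Theorem~\ref{Thm.two} is complete.

For a critical operator, the terms of~\eqref{two} are infinite unless $f=0$.
A shift by~$1/t$ removes this defect. Let $T_f^\eta$ denote the
quantity~\eqref{AT} built from the Hardy weights of $H+\eta$.

\begin{Corollary}\label{Cor.p}
Let $0\leq f\in L^2(M)$, $f\neq0$, and $t>0$. With
$L:=1+\log(\|f\|^2/p_f(t))$,
$$
  \frac{p_f(t)}{30\,e^5L^2}\ \leq\ \frac{T_f^{1/t}(t)}{t}\ \leq\ 16\,p_f(t)\,.
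$$
\end{Corollary}
\begin{proof}
Passing to $H+1/t$ multiplies $p_f(s)$ by~$e^{-s/t}$. The upper bound is then
immediate from~\eqref{T.upper}. By~\eqref{two},
$$
  T_f^{1/t}(t)\geq\frac{\eps}{30}
  \int_{(1+\eps)t}^{(1+2\eps)t}e^{-s/t}p_f(s)\,ds
  \geq\frac{\eps^2t}{30\,e^3}\,p_f\big((1+2\eps)t\big)\,.
$$
The function $p_f$ is log-convex, so
$p_f((1+2\eps)t)\geq p_f(t)\,(p_f(t)/p_f(0))^{2\eps}$. Take $\eps=1/L$.
\end{proof}

\subsection{A single Hardy inequality for the decay rate}

The inequalities constructed above depend on $f$, $\lambda$ and~$t$.
Theorem~\ref{Thm.rate}(ii) requires one inequality which serves for all of
them. Assume its hypothesis and fix~$\beta$ with
$\alpha<\beta<2\gamma(H,K)-1$. Let $\mathcal{P}$ be the cone of non-negative
functions in $L^2(M,K)$. Then
\begin{equation}\label{bilinear}
  (f',e^{-sH}f)\leq C\,(1+s)^{-1-\beta}\,\|f'\|_K\|f\|_K\,,
  \qquad f,f'\in\mathcal{P}\,.
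\end{equation}

Property~(a) in the next lemma is analogous to the drift conditions of
subgeometric ergodic theory~\cite{DFG}. For $\alpha>1$ we obtain it from a
sublinear equation of the kind studied in~\cite{BK}.

\begin{Lemma}\label{Lem.V}
There are a constant $B>0$ and a map~$\mathcal{V}$ from~$\mathcal{P}$ to
non-negative functions, which preserves order and commutes with increasing
limits in~$\mathcal{P}$, with the following properties. For non-zero
$f\in\mathcal{P}$, the functions $g:=Gf$ and $v:=\mathcal{V}f$ satisfy
\begin{itemize}
\item[\rm(a)]
$v\geq g$, and $v=GF$ for some $F\geq\min(\alpha,1)\,v\,(g/v)^{1/\alpha}$;
\item[\rm(b)]
$\|v/K\|_K\leq B\,\|f\|_K$.
\end{itemize}
\end{Lemma}
\begin{proof}
By duality, (b)~is equivalent to $(f',v)\leq B\|f'\|_K\|f\|_K$ for all
$f'\in\mathcal{P}$. By~\eqref{bilinear} and Lemma~\ref{Lem.super},
$0<g<\infty$ almost everywhere.

Suppose first that $\alpha\leq1$. Define
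$$
  v:=\int_0^\infty(1+s)^\alpha\,e^{-sH}f\,ds\,,\qquad
  F:=f+\alpha\int_0^\infty(1+s)^{\alpha-1}\,e^{-sH}f\,ds\,.
$$
Then $v\geq g$, and $v=GF$ by Fubini's theorem. Property~(b) follows
from~\eqref{bilinear}. Apply Jensen's inequality to the convex function
$\xi\mapsto\xi^{1-1/\alpha}$, the variable $\xi=(1+s)^\alpha$ and the
probability measure $g(x)^{-1}(e^{-sH}f)(x)\,ds$. It gives
$F\geq\alpha\,g\,(v/g)^{1-1/\alpha}$, which is~(a).

Suppose now that $\alpha>1$, and put $q:=1-1/\alpha\in(0,1)$. Define
$$
  v_0:=g\,,\qquad v_{n+1}:=G\big(f+v_n^q\,g^{1-q}\big)\,.
$$
This sequence increases, and its limit satisfies $v=G(f+v^qg^{1-q})$.
Thus (a) follows once~$v$ is known to be finite, and it remains to prove~(b).
The construction is homogeneous of degree one in~$f$, so let
$\|f\|_K=\|f'\|_K=1$. Put $Y_n(s):=(e^{-sH}f',v_n)$. By~\eqref{bilinear},
$Y_0(s)\leq C_0(1+s)^{-\beta}$. H\"older's inequality gives
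$$
  Y_{n+1}(s)=Y_0(s)+\int_s^\infty\big(e^{-\tau H}f',v_n^qg^{1-q}\big)\,d\tau
  \leq Y_0(s)+\int_s^\infty Y_n^q\,Y_0^{1-q}\,d\tau\,.
$$
Since $q<1$, we can choose $B>0$ with
$B\geq C_0+B^qC_0^{1-q}/(\beta-\alpha)$. As $q\alpha=\alpha-1$, induction
yields $Y_n(s)\leq B(1+s)^{\alpha-\beta}$ for all~$n$. Taking $s=0$ and
$n\to\infty$ proves~(b).

In both cases $\mathcal{V}$ preserves order by construction, and it commutes
with increasing limits by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.rate}(ii)]
We choose the datum~$f$ by a nonlinear version of the iteration used in the
converse of Schur's test. Take $f_0\in\mathcal{P}$ with $\|f_0\|_K=1$ and put
$$
  f_{n+1}:=f_0+\frac{\mathcal{V}f_n}{2BK}\,.
$$
The sequence increases, and $\|f_n\|_K\leq2$ by~(b). Its limit
$f\in\mathcal{P}$ satisfies $f\geq v/(2BK)$, where $v:=\mathcal{V}f$.
With $g$ and~$F$ as in Lemma~\ref{Lem.V}, we have $0<(f,g)\leq(f,v)<\infty$.
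So Lemma~\ref{Lem.super} applies to $v=GF$ and $g=Gf$. The function
$r:=(v/g)^{1/(2\alpha)}\geq1$ satisfies
$$
  \frac14\left|\nabla\log\frac vg\right|^2=\alpha^2|\nabla\log r|^2\,,\qquad
  \frac Fv\geq\frac{\min(\alpha,1)}{r^2}\,,\qquad
  \frac fg\geq\frac{r^{2\alpha}}{2BK}\,.
$$
Hence~\eqref{super} implies~\eqref{Ha}.
\end{proof}

\begin{Remark}\label{Rem.systems}
Theorem~\ref{Thm.rate}(ii) is false for systems. Let $M=(0,\infty)$, $K=e^x$
and $H=H_0\oplus H_1$, where $H_i=-d^2/dx^2+V_i$. Here $V_i$ is the indicator
function of the union of the intervals $I_j:=(2^j,2^{j+1})$ with $j\geq0$ and
$j\equiv3i\pmod6$.

We have $H_i\geq V_i+1/(4x^2)$. Given $\alpha>0$, define~$r$ by $r(0)=1$ and
$(\log r)'=6V_i\one_{\{x>6\alpha\}}/x$. Then $r$ is comparable to $1+x$, and
$H_i$ satisfies~\eqref{Ha}. Hence $\gamma(H,K)=\infty$.

Now suppose that $H$ itself satisfies~\eqref{Ha}. One of the two potentials
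vanishes on $(2^{j-1},2^{j+2})$. A piecewise linear test function supported
there and equal to one on~$I_j$ gives
$\int_{I_j}(\alpha^2|(\log r)'|^2+c\,r^{-2})\leq3\cdot2^{-j}$. So $\log r$
varies by at most $\sqrt3/\alpha$ on each~$I_j$, while
$\sup_{I_j}r\geq2^j\sqrt{c/3}$. This forces $\alpha\leq\sqrt3/\log2$.
\end{Remark}

\section{Applications}\label{Sec.app}

\subsection{A concavity law for the decay rate}

Hardy inequalities can be added, and Theorem~\ref{Thm.rate} turns this into a
property of semigroups. Fix a weight~$K$ and write
$\nu(H):=(2\gamma(H,K)-1)_+$.

\begin{Corollary}\label{Cor.concave}
Let $H_0,H_1$ be scalar and let $H$ be arbitrary, all with the same metric and
measure. Suppose that, for some $\theta\in(0,1)$,
$$
  h[\psi]\geq(1-\theta)\,h_0[|\psi|]+\theta\,h_1[|\psi|]\,,
  \qquad\psi\in\Core\,.
$$
Then
\begin{equation}\label{concave}
  \nu(H)^2\geq(1-\theta)\,\nu(H_0)^2+\theta\,\nu(H_1)^2\,.
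\end{equation}
In particular, $V\mapsto\nu(-\Delta+V)^2$ is concave on the set of scalar
potentials with $-\Delta+V\geq0$.
\end{Corollary}
\begin{proof}
Put $\theta_0:=1-\theta$ and $\theta_1:=\theta$. Suppose that both $\nu(H_i)$
are positive, and let $0<\alpha_i<\nu(H_i)$. By Theorem~\ref{Thm.rate}(ii),
$H_i$~satisfies $(\mathrm{H}_{\alpha_i})$ with some~$r_i$. Define
$$
  \alpha^2:=\sum_i\theta_i\alpha_i^2\,,\qquad
  \log r:=\sum_i\frac{\theta_i\alpha_i^2}{\alpha^2}\,\log r_i\,.
$$
By convexity,
$\alpha^2|\nabla\log r|^2\leq\sum_i\theta_i\alpha_i^2|\nabla\log r_i|^2$ and
$r^{-2}\leq\max_ir_i^{-2}$. Since $\sum_i\theta_i\alpha_i\leq\alpha$ and
$r_i\geq1$, we also have $r^{2\alpha}\leq\max_ir_i^{2\alpha_i}$. Hence $H$
satisfies~\eqref{Ha}, and $\nu(H)\geq\alpha$ by Theorem~\ref{Thm.rate}(i).
If only one exponent is positive, say $\nu(H_1)$, use $h_0\geq0$ and take
$r=r_1$, $\alpha=\sqrt\theta\,\alpha_1$.
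\end{proof}

Inequality~\eqref{concave} is sharp. On $(0,\infty)$ with $K=e^x$, the operator
$-d^2/dx^2+(\kappa^2-\frac14)/x^2$ has $\nu=\kappa$ for every $\kappa\geq0$, as
its explicit heat kernel shows. Equality therefore holds along this family.

From now on, let $\varrho\in\Hloc(M)$ satisfy $\varrho\geq1$ and
$|\nabla\varrho|\leq1$. The next statement quantifies the gain produced by an
inverse-square term, whatever the unperturbed operator.

\begin{Corollary}
Let $H_0$ be scalar, and let $\varrho^N/K$ be bounded for every~$N$. Then
$$
  \nu(H_0+\kappa^2\varrho^{-2})^2\geq\nu(H_0)^2+\kappa^2\,,
  \qquad\kappa>0\,.
$$
\end{Corollary}
\begin{proof}
The operator $H_1:=H_0+\theta^{-1}\kappa^2\varrho^{-2}$ satisfies~\eqref{Ha}
with $r=\varrho$ whenever $\alpha^2<\kappa^2/\theta$. Thus
$\theta\,\nu(H_1)^2\geq\kappa^2$. Apply~\eqref{concave} and let $\theta\to0$.
\end{proof}

\subsection{Hardy inequalities at infinity and twisted waveguides}

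In waveguides, the known global Hardy constants are small, while the constant
at infinity is explicit. The latter suffices to bound the rate. The following
theorem is a large-distance variant of Davies' boundary
estimate~\cite{Davies}, with the same relation between the Hardy constant and
the exponent. The operator need not be scalar.

\begin{Theorem}\label{Thm.infinity}
Suppose that
\begin{itemize}
\item[\rm(a)]
for every $R\geq1$ there is $c_R>0$ with $H\geq c_R\one_{\{\varrho\leq R\}}$;
\item[\rm(b)]
there are $\kappa,\delta>0$, $C_0\geq0$ and $R\geq1$ such that
$h[\psi]\geq\int_M(\kappa^2-C_0\varrho^{-\delta})\,\varrho^{-2}|\psi|^2$
for all $\psi\in\Core$ vanishing on $\{\varrho\leq R\}$.
\end{itemize}
Then, for every $\beta>1+\kappa$, there is~$C$ such that
$$
  \|e^{-tH}f\|\leq C\,(1+t)^{-(1+\kappa)/2}\,\|\varrho^\beta f\|
  \qquad\text{for all $t\geq0$ and all $f$.}
$$
\end{Theorem}
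\begin{proof}
Enlarge~$R$ so that $C_0R^{-\delta}\leq\kappa^2/2$. Use~\eqref{IMS2} with a
Lipschitz function of~$\varrho$ which equals~$0$ for $\varrho\leq R$ and
$\pi/2$ for $\varrho\geq2R$. Together with (a) and~(b), this gives
$H\geq2c^2\varrho^{-2}$ for some $c\in(0,\kappa/2]$.

Next define $\vartheta(s)\in[0,\pi/2)$ by
$\cos\vartheta(s)=1/\cosh(c\log_+(s/R))$. Then
$|\vartheta'(s)|\leq c\,s^{-1}\cos\vartheta(s)$. Using~\eqref{IMS2} with
$\vartheta(\varrho)$, we get
$$
  H\geq\frac{w(\varrho)^2}{\varrho^2}\,,\qquad
  w(s)^2:=c^2\cos^2\vartheta(s)
  +(\kappa^2-C_0s^{-\delta})\sin^2\vartheta(s)\,.
$$
Here $c\leq w\leq\kappa$ and $\int_1^\infty(\kappa-w(s))\,ds/s<\infty$.

Let $f$ vanish outside $\{\varrho\leq b\}$, where $b\geq1$. For
$\lambda\leq c^2/(2b^2)$, put $\ell:=c/\sqrt{2\lambda}\geq b$. The pair
$$
  \phi:=\int_{\max(\varrho,b)}^{\max(\varrho,\ell)}
  \sqrt{\frac{w(s)^2}{s^2}-\lambda}\;ds\,,\qquad
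  W:=\frac{c^2}{2b^2}\,\one_{\{\varrho\leq b\}}
$$
is $\lambda$-admissible. On $\{\varrho\leq b\}$ we have
$$
  \phi\geq\int_b^\ell\frac{w(s)}{s}\,ds-\sqrt\lambda\,\ell
  \geq\kappa\log\frac{\ell}{b}-C\,.
$$
Hence $A_f(\lambda)\leq C\,b^{2+2\kappa}\lambda^\kappa\|f\|^2$. For
larger~$\lambda$ the same bound follows with $\phi=0$. By~\eqref{norm.T},
$$
  \|e^{-tH}f\|\leq C\,b^{1+\kappa}\,t^{-(1+\kappa)/2}\,\|f\|\,.
$$
Finally, split a general~$f$ into the pieces
$f_j:=f\one_{\{2^{j-1}<\varrho\leq2^j\}}$, $j\geq0$. The Schwarz inequality
gives $\sum_j2^{j(1+\kappa)}\|f_j\|\leq C\|\varrho^\beta f\|$. This proves the
claim for $t\geq1$, and for $t\leq1$ it is trivial.
\end{proof}

Let us apply this to the strip $\Real\times(-a,a)$ of~\cite{KZ2}, where the
Dirichlet and Neumann conditions exchange sides at $x_1=0$. Now $M$ is the open
strip together with its Neumann boundary, $H=-\Delta-(\pi/4a)^2$, and
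$\varrho=\max(1,|x_1|)$. The transverse part of~$h$ is non-negative on each
cross-section. So (b) holds with $\kappa=1/2$ and $C_0=0$, by the classical
Hardy inequality on a half-line.

Condition~(a) follows from the Hardy inequality of~\cite{KK}, or directly from
compactness. Indeed, a function of zero energy in the rectangle $\{|x_1|<R\}$
is independent of~$x_1$ and is a transverse ground state for both arrangements
of the boundary conditions. It therefore vanishes.

We conclude that
$$
  \|e^{-tH}f\|\leq C\,(1+t)^{-3/4}\,\|(1+|x_1|)^\beta f\|\,,
  \qquad\beta>3/2\,.
$$
This is the proof from the Hardy inequality requested in~\cite{KZ2}.
The exponent cannot be improved, because the semigroup dominates that of a
half-strip with a Dirichlet condition at $x_1=0$.

\section{Conclusions}\label{Sec.end}

The results have a simple physical reading. Heat found near its source at a
late time~$t$ is carried by states of some low energy~$\lambda$. These pay a
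factor~$e^{-\lambda t}$ for surviving and a factor~$e^{-2\phi}$ for tunnelling
through the barrier which a Hardy weight puts in their way. For scalar
operators, Theorem~\ref{Thm.two} shows that this accounts for all of the decay.
The effect of twisting, curvature or a potential can always be expressed by
such barriers.

We have not addressed the literal form of the conjectures in~\cite{KZ1,FKP}.
They concern the limit of a ratio for two given operators at equal times,
which can depend on factors too small for Theorems~\ref{Thm.rate}
and~\ref{Thm.two} to detect. What we have determined is the decay which Hardy
inequalities produce, and the Hardy inequalities which a given decay requires.

Two questions remain open. By Remark~\ref{Rem.systems}, scalar Hardy weights
do not determine the rate of a system through~\eqref{formula}, and it would be
interesting to find a substitute for systems and magnetic operators. Also,
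both directions of our argument use self-adjointness. We do not know the
corresponding characterisation for the non-symmetric operators of~\cite{FKP}.

\end{document}
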